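\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\sm}{\!\setminus\!}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\tr}{tr}

\title{A Single-Exponential Bound for Regular Subsets of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Fox proved that every $n$-vertex graph has a set of $\delta n$ vertices that is $\e$-regular with itself, where $1/\delta$ is doubly exponential in a power of $1/\e$, and raised the problem of finding the right dependence. We show that a single exponential suffices. This is best possible up to the power of $1/\e$.
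\end{abstract}

\section{Introduction}

Every graph has a set of vertices of linear size inside which the edges are spread evenly. To make this precise, for nonempty and possibly overlapping vertex sets $A,B$ let $d_G(A,B)$ be the fraction of pairs in $A\times B$ that are edges of $G$. A nonempty set $U$ is \emph{$\e$-regular} if $|d_G(A,B)-d_G(U,U)|\le\e$ whenever $A,B\subseteq U$ have size at least $\e|U|$. In other words, the pair $(U,U)$ is $\e$-regular in the sense of Szemer\'edi \cite{Sz}. Let $\delta(\e)$ be the largest $\delta$ such that, for all $n$, every $n$-vertex graph has an $\e$-regular set of size at least $\delta n$. The regularity lemma and Ramsey's theorem give a tower-type bound on $1/\delta(\e)$. Using instead the cylinder lemma of Duke, Lefmann and R\"odl \cite{DLR}, Conlon and Fox proved the following.

\begin{theo}[Conlon and Fox \cite{CF}]\label{theo:cf}
For $0<\e<1/2$ we have $\delta(\e)\ge 2^{-\e^{-(10/\e)^4}}$.
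\end{theo}

This theorem is an ingredient of their bound for the induced removal lemma, and it was later used in the study of Ramsey numbers of books \cite{Conlon}. If one asks only for a regular \emph{pair} of disjoint sets, then a single exponential is the right answer, by work of Koml\'os (see \cite{KSim}) and of Peng, R\"odl and Ruci\'nski \cite{PRR}. For one regular set the known examples were also singly exponential, and Conlon and Fox raised the problem of closing the gap. To our knowledge the double exponential in Theorem \ref{theo:cf} has not been improved.

The difficulty is that one needs many sets that are pairwise regular \emph{with the same density}. Ramsey's theorem finds them among exponentially many sets, and making that many sets pairwise regular costs a second exponential. The nested sets in the Erd\H{o}s--Szekeres proof \cite{ES} of Ramsey's theorem look more promising, since only polynomially many levels are needed. However, the density chosen at each level must survive everything that happens at the later ones. The obvious way to ensure this multiplies the cost at each level, and again gives a double exponential.

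A similar obstacle arises in lower bounds for the regularity lemma. In Gowers' first construction \cite{Gowers} the error is multiplied at each level, so only $O(\log(1/\e))$ levels are possible. Moshkovitz and Shapira \cite{MS} arranged that the later levels average out exactly when viewed from the current one, and that each level only \emph{adds} to the error. This allows polynomially many levels. Our proof has a similar feature. We run a random Erd\H{o}s--Szekeres process whose later levels average out exactly, and show that errors add up along it (Lemma \ref{lemma:add}). Two further steps make this usable. We average the colors along a random walk, so that no single vertex has much influence on later levels. We then convert the random tuple of vertices that the process produces into a tuple of large sets.

Several standard tools enter these steps. The walk is a Metropolis chain \cite{Met}. The conversion uses variables that make two vertices conditionally independent, as in Wyner's common information \cite{Wyner}, a variant of the conditioning argument known as correlation rounding \cite{BRS,RT}, and a Cauchy--Schwarz argument modeled on the sparse counting lemma of Conlon, Fox and Zhao \cite{CFZ}.

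The proof handles several graphs at once. Let $\delta_r(\e)$ be the largest $\delta$ such that any $r$ graphs on a common set of $n$ vertices have a set of size at least $\delta n$ that is $\e$-regular in all of them. Thus $\delta_1=\delta$.

\begin{theo}\label{theo:main}
There is a constant $C$ such that $\delta_r(\e)\ge 2^{-(r/\e)^{Cr}}$ for all $r\ge1$ and $0<\e\le1/2$. In particular, $\delta(\e)\ge 2^{-\e^{-C}}$.
\end{theo}

Our value of $C$ is large, and we do not determine the best one. The next theorem, proved with nested partitions in the manner of \cite{Gowers,MS}, shows that the bound has the right form for every fixed $r$.

\begin{theo}\label{theo:example}
There is a constant $c>0$ such that $\delta_r(\e)\le 2^{-\e^{-r/3}}$ for all $r\ge1$ and $0<\e<c$.
\end{theo}

Conlon and Fox deduced from Theorem \ref{theo:cf} that every graph can be partitioned into doubly exponentially many $\e$-regular sets. The same deduction now gives the following.

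\begin{coro}\label{coro:partition}
For $0<\e\le1/2$, every graph has a vertex partition into at most $2^{\e^{-O(1)}}$ sets, each of which is $\e$-regular.
\end{coro}

\section{Proof of Theorem \ref{theo:main}}

\subsection{Preliminary lemmas}

Fix graphs $G_1,\ldots,G_r$ on a set $V$ of $n$ vertices. We identify them with their adjacency functions and write $G=(G_1,\ldots,G_r)\colon V^2\to\{0,1\}^r$. Logarithms are to base $2$, implied constants are absolute, $\tv$ is total variation distance, and $H$ and $I$ denote entropy and mutual information. The \emph{deficiency} of a $V^j$-valued random variable $X$ given $Z$ is
$$D(X\mid Z)=j\log n-H(X\mid Z)\ge0\;.$$
Further conditioning on $Y$ increases it by $I(X;Y\mid Z)\le H(Y\mid Z)$. For a probability measure $\mu$ on $V$ put $D(\mu)=\log n-H(\mu)$, a convex function of $\mu$. For $p\in[0,1]^r$ define
$$t(\mu,p)=\sum_{i=1}^r\E\prod_{j\in\mathbb Z_4}\bigl(G_i(y_j,y_{j+1})-p_i\bigr)\;,$$
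where the $y_j$ are independent with law $\mu$. Each of the $r$ summands is nonnegative. The first claim is a form of the $4$-cycle criterion for quasirandomness \cite{CGW}.

\begin{claim}\label{claim:set}
Let $0<\e\le1/2$ and $\gamma=\e^{12}/1000$. If $t(\mu,p)\le\gamma$, then some set of size at least $2^{-O(r(D(\mu)+1)/\gamma)}n$ is $\e$-regular in every $G_i$.
\end{claim}
\begin{proof}
Put $\beta=\gamma/r$ and $K=2^{(D(\mu)+1)/\beta}$. Since $\sum_v\mu(v)\max(0,\log(n\mu(v)))\le D(\mu)+1$, the vertices with $\mu(v)>K/n$ have total measure at most $\beta$. Let $\mu'$ be $\mu$ conditioned on avoiding them, so $\mu'\le2K/n$. Put $s=\lfloor\beta n/(2K)\rfloor$. If $s<1/\beta$, then $n\le4K/\beta^2$ and a single vertex will do.

Otherwise take $s$ independent samples from $\mu'$. Let $U$ be the set of sampled vertices and $\mu_U$ the uniform measure on it. The expected number of repeated samples is at most $\beta s$. The empirical measure of the samples has expected $t$-value at most $t(\mu',p)+12r/s$, and changing a measure by $\alpha$ in total variation changes $t$ by at most $8r\alpha$. Hence $\E\,t(\mu_U,p)\le29\gamma$, and some outcome has $|U|\ge s/2$ and $t(\mu_U,p)\le60\gamma\le(\e^3/2)^4$. By two applications of Cauchy--Schwarz,
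$$|d_{G_i}(A,B)-p_i|\,|A||B|\le t(\mu_U,p)^{1/4}|U|^2\qquad\text{for all }A,B\subseteq U\;.$$
So $d_{G_i}(A,B)$ is within $\e/2$ of $p_i$ whenever $|A|,|B|\ge\e|U|$.
\end{proof}

A \emph{rectangle} is a set $A\times B\subseteq V^2$. Given a measure $\mu$ and a partition $\PP$ of $V^2$, we write $G_\PP$ for the conditional expectation of $G$ given $\PP$ under $\mu\times\mu$. Entropies of partitions are also taken under $\mu\times\mu$.

\begin{claim}\label{claim:rect}
For every $\mu$ and $\lambda>0$ there is a partition $\PP$ of $V^2$ into rectangles with $H(\PP)\le r/\lambda$, such that every refinement $\QQ$ of $\PP$ into rectangles satisfies $\E\norm{G_\QQ-G_\PP}_2^2\le\lambda H(\QQ\mid\PP)$.
\end{claim}
\begin{proof}
Choose $\PP$ to maximize $\E\norm{G_\PP}_2^2-\lambda H(\PP)$, and compare it with the trivial partition and with $\QQ$.
\end{proof}

We next define the random process. Fix an integer $k$ and a finite set $\C$ of colors. A \emph{history} of length $j\le k$ is a sequence $w=(x_1,p_1,\ldots,x_j,p_j)$ of vertices and colors, and $w_l$ denotes its prefix of length $l$. A \emph{rule} $\kappa$ assigns to each history $w$ of length less than $k$ and each $x,y\in V$ a probability distribution $\kappa(w,x,y)$ on $\C$, whose values $\kappa(p\mid w,x,y)$ are all positive. Put
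$$F_w(y)=\prod_{l\le j}\kappa(p_l\mid w_{l-1},x_l,y)\;,\qquad |F_w|=\sum_yF_w(y)\;,\qquad\mu_w=F_w/|F_w|\;.$$
The process starts from the empty history. Given $w$, it draws independent $x,y$ from $\mu_w$, draws $p$ from $\kappa(w,x,y)$, and appends $(x,p)$ to $w$. So $(x,p)$ has probability $F_w(x)|F_{w,x,p}|/|F_w|^2$, and given the new history the unused vertex $y$ has law $\mu_{w,x,p}$. We write $P(w)$ for the probability of reaching $w$. The later levels average out exactly, in the sense that
\begin{equation}\label{eq:average}
\sum_{p\in\C}F_{w,x,p}=F_w\qquad\text{for all }w,x\;.
\end{equation}

Each step uses two samples from $\mu_w$, so one might expect an error in the rule to double at every step. The next lemma shows that it does not. We write $\wedge$ for the pointwise minimum.

\begin{lemma}\label{lemma:add}
Let $\kappa,\kappa'$ be rules, with processes $P,P'$ and measures $\mu_w,\mu'_w$. Suppose that for each $0\le j<k$, summing over histories $w$ of length $j$,
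$$\sum_wP(w)\sum_{x,y}(\mu_w\wedge\mu'_w)(x)\,(\mu_w\wedge\mu'_w)(y)\,\tv\bigl(\kappa(w,x,y),\kappa'(w,x,y)\bigr)\le\Delta\;.$$
Then the laws of the final histories satisfy $\tv(P,P')\le2k^2\Delta$.
\end{lemma}
\begin{proof}
Define $F'_w$ from $\kappa'$ and $F''_w$ from $\kappa\wedge\kappa'$ by the same product formula as $F_w$. Put $M_w=\max(|F_w|,|F'_w|)$. Give the empty history weight $\omega=1$, and set
$$\omega(w,x,p)=\omega(w)F''_w(x)|F''_{w,x,p}|/M_w^2\;.$$
Then $\omega\le P\wedge P'$, so it suffices to bound the total weight lost in $k$ steps. Let
$$E_w(x)=\sum_yF''_w(y)\tv\bigl(\kappa(w,x,y),\kappa'(w,x,y)\bigr)\;,$$
so that $\sum_p|F''_{w,x,p}|=|F''_w|-E_w(x)$. As $F''_w/M_w\le\mu_w\wedge\mu'_w$, our assumption gives $\sum_{w,x}\omega(w)F''_w(x)E_w(x)/M_w^2\le\Delta$ at each length.

Put $\beta_j=\sum_w\omega(w)(1-|F''_w|/|F_w|)$, summed over histories of length $j$, and define $\beta'_j$ likewise with $F'$ in place of $F$. By $|F''_{w,x,p}|\le|F_{w,x,p}|$ and (\ref{eq:average}),
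\begin{align*}
\beta_{j+1}&\le\sum_{w,x}\omega(w)\frac{F''_w(x)}{M_w^2}\sum_p\bigl(|F_{w,x,p}|-|F''_{w,x,p}|\bigr)\\
&=\sum_{w,x}\omega(w)\frac{F''_w(x)}{M_w^2}\bigl(|F_w|-|F''_w|+E_w(x)\bigr)\le\beta_j+\Delta\;.
\end{align*}
The same holds for $\beta'_j$, so $\beta_j,\beta'_j\le j\Delta$. The weight lost in passing from length $j$ to length $j+1$ is at most
$$\sum_w\omega(w)\bigl(1-|F''_w|^2/M_w^2\bigr)+\Delta\le2(\beta_j+\beta'_j)+\Delta\le(4j+1)\Delta\;.$$
Summing over $j<k$ completes the proof.
\end{proof}

The last lemma of this subsection turns a random tuple of vertices into a tuple of measures. Its point is that the vertices need only be made independent two at a time.

\begin{lemma}\label{lemma:decouple}
Let $k\ge4$, $0<\tau<1/2$ and $B\ge r$. Let $X=(X_1,\ldots,X_k)\in V^k$, $Z_0$ and $S_e$, for pairs $e\subseteq[k]$, be random variables taking finitely many values. Suppose $D(X\mid Z_0)\le B$, and that for all distinct $a,b$, with $e=\{a,b\}$:
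\begin{enumerate}
\item[(a)] $S_e$ determines $Z_0$ and all $X_c$ with $c\notin e$;
\item[(b)] the law of $(X_a,X_b,S_e)$ is within $\tau$ of a law under which $X_a,X_b$ are independent given $S_e$;
\item[(c)] $D(X_a\mid S_e,X_b)\le B$.
\end{enumerate}
Then there is a random variable $Z$ determining $Z_0$, whose value $z$ is good in the following sense with probability $1-O(k^2\sqrt\tau)$. There is a random tuple $(\alpha_1,\ldots,\alpha_k)$ of probability measures on $V$ such that:
\begin{enumerate}
\item[(i)] with probability $1-O(k\tau)$, every $\alpha_a$ has $D(\alpha_a)\le(kB/\tau)^{O(1)}$;
\item[(ii)] if, given the measures, we draw each $y_a$ independently from $\alpha_a$, then for every $i\in[r]$ and all distinct $a,b,c,d$ we have $|\E R_{ab}R_{bc}R_{cd}R_{da}|=O(\tau^{1/8})$, where
$$R_{ab}=G_i(y_a,y_b)-\E[G_i(X_a,X_b)\mid Z=z]\;.$$
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Choosing $Z$.} Put $O_{ab}=(S_{\{a,b\}},X_b,G(X_a,X_b))$. Starting with $Z=Z_0$, we repeatedly append information to $Z$. Condition on the current value $Z=z$. A \emph{star} at $a$ is obtained by drawing $X_a$ and then, independently given $X_a$, at most $k$ variables $O_1,O_2,\ldots$, each having the conditional law of some $O_{ab}$ given $X_a$. Repetitions of $b$ are allowed. Call $z$ \emph{free} if in every star the law of $(O_1,O_2,\ldots)$ is within $\tau$ of the product of its marginals.

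If $z$ is not free, then by Pinsker's inequality and the chain rule some star has
$$I(O_{l+1};O_1,\ldots,O_l)>\tau^2/k$$
for some $l$. We then generate $M=(O_1,\ldots,O_l)$ from the actual $X_a$, using fresh randomness, and append it to $Z$. Consider the potential
$$\Phi(z)=\sum_{a\ne b}I(X_a;O_{ab}\mid Z=z)\;.$$
By (c), initially $\E\Phi\le\Phi_0:=2k^2B$. Appending $M$ lowers the expected term $(a,b)$ by exactly $I(M;O_{ab}\mid Z=z)$, which exceeds $\tau^2/k$ for the $b$ corresponding to $O_{l+1}$. It does not raise any term $(c,b)$ with $c\ne a$ in expectation, because by (a) the message $M$ is generated from $O_{cb}$. Hence after $T=\lceil k\Phi_0/\tau^3\rceil$ rounds, in which we do nothing once $z$ is free, $z$ is free with probability at least $1-\tau$. Each message has $I(M;X\mid Z=z)\le k\Phi(z)$. So at the end
$$\E\bigl[D(X\mid Z=z)+\Phi(z)\bigr]\le B_1:=B+(Tk+1)\Phi_0\;.$$

Apply the same rules for generating messages to the comparison law in (b), extending them arbitrarily where they are undefined. Each message is generated from a single coordinate of $X$ and the earlier messages. So under that law $X_a,X_b$ are independent given $(S_e,Z)$. Let $\tau_e(z)$ be the distance between the actual law of $(X_a,X_b,S_e)$ given $Z=z$ and the law with the same marginals on $(X_a,S_e)$ and $(X_b,S_e)$ under which $X_a,X_b$ are independent given $S_e$. The triangle inequality gives $\E\tau_e(Z)\le4\tau$. We call $z$ good if it is free, $\tau_e(z)\le\sqrt\tau$ for all $e$, and $D(X\mid Z=z)+\Phi(z)\le B_1/\tau$. By Markov's inequality this has the stated probability. From now on all laws are conditioned on a fixed good $z$.

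\medskip
\emph{Choosing the measures.} Let $\Gamma$ be a graph of maximum degree at most $k$ whose vertices have types in $[k]$, adjacent vertices having different types. We define a law $\pi_\Gamma$ as follows. For each edge $f$, whose ends have types $a,b$, independently draw $s_f$ from the law of $S_{\{a,b\}}$. For a vertex $v$ of type $a$, and an edge $f$ joining it to a vertex of type $b$, put
$$h_{v,f}(y)=\frac{\Pr(S_{\{a,b\}}=s_f\mid X_a=y)}{\Pr(S_{\{a,b\}}=s_f)}\;,\qquad W_v(y)=\Pr(X_a=y)\prod_{f\ni v}h_{v,f}(y)\;,\qquad N_v=\sum_yW_v(y)\;.$$
Let $\alpha_v=W_v/N_v$ (arbitrary if $N_v=0$), and draw the $y_v$ independently from the $\alpha_v$.

In a star at $a$, the variables corresponding to $(s_f)_{f\ni v}$ have density $N_v$ with respect to the product law, and $\alpha_v$ is the conditional law of $X_a$ given them. So freeness gives
\begin{equation}\label{eq:star}
\E|N_v-1|\le2\tau\;,\quad\text{and the law of }(y_v,(s_f)_{f\ni v})\text{ is within $\tau$ of the star law.}
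\end{equation}
We take $\alpha_1,\ldots,\alpha_k$ from the complete graph on $[k]$. Under the star law, $\E D(\alpha_a)\le D(X_a)+\Phi(z)\le B_1/\tau$. Markov's inequality and (\ref{eq:star}) now give (i).

\medskip
\emph{Deleting and doubling vertices.} First, if $\Gamma'$ is an induced subgraph of $\Gamma$ on $O(1)$ vertices, then the marginal of $\pi_\Gamma$ on the variables of $\Gamma'$ is within $O(\tau)$ of $\pi_{\Gamma'}$. Indeed, under both laws the edge variables of $\Gamma'$ have the same distribution, and given them the $y_v$, $v\in\Gamma'$, are independent. For each such $v$, the two laws of $y_v$ together with its edge variables in $\Gamma'$ are within $2\tau$ of each other by (\ref{eq:star}).

Second, let $\Gamma$ have at most four vertices, let $v$ be one of them, and let $\Gamma^-=\Gamma-v$. Form $\Gamma^+$ by adding a nonadjacent twin $v'$ of $v$, of the same type. Write $\xi$ for the variables of $\Gamma^-$, and $u,u'$ for those of $v,v'$ and their edges. Let $\hat\pi$ be the marginal of $\pi_\Gamma$ on $\xi$. We claim that $\pi_{\Gamma^+}$ is within $O(\sqrt\tau)$ of the law
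$$\pi^*(\xi,u,u')=\pi_\Gamma(\xi,u)\pi_\Gamma(\xi,u')/\hat\pi(\xi)\;.$$
On writing out the densities, all factors other than the normalizers $N$ cancel. Thus $\pi^*/\pi_{\Gamma^+}$ equals $\pi_{\Gamma^-}(\xi)/\hat\pi(\xi)$ times $O(1)$ normalizers and their reciprocals. Under $\pi_{\Gamma^+}$, each normalizer is within $\sqrt\tau$ of $1$ except with probability $2\sqrt\tau$. By the previous paragraph, $\hat\pi(\xi)\le(1+\sqrt\tau)\pi_{\Gamma^-}(\xi)$ except with probability $O(\sqrt\tau)$. So $\pi^*\ge(1-O(\sqrt\tau))\pi_{\Gamma^+}$ on a set of $\pi_{\Gamma^+}$-measure $1-O(\sqrt\tau)$, which proves the claim. Consequently, if $|\phi|\le1$ and $\phi'$ denotes $\phi$ with $y_{v'}$ in place of $y_v$, then
\begin{equation}\label{eq:twin}
\E_\Gamma\bigl(\E_\Gamma[\phi\mid\xi]\bigr)^2=\E_{\Gamma^+}\phi\phi'+O(\sqrt\tau)\;.
\end{equation}

\medskip
\emph{Proof of (ii).} Delete all vertices other than $a,b,c,d$, and let $T_0=\E R_{ab}R_{bc}R_{cd}R_{da}$ in the resulting $K_4$. Apply Cauchy--Schwarz and (\ref{eq:twin}) to double $a$, and then delete $c$. This gives
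$$T_0^2\le T_1+O(\sqrt\tau)\;,\qquad T_1=\E R_{ab}R_{a'b}R_{ad}R_{a'd}\;.$$
In the same way, double $b$ and delete $d$ to get
$$T_1^2\le T_2+O(\sqrt\tau)\;,\qquad T_2=\E R_{ab}R_{a'b}R_{ab'}R_{a'b'}\;,$$
where the graph is now the $4$-cycle $aba'b'$. By (\ref{eq:twin}) again, $T_2$ is within $O(\sqrt\tau)$ of $\E R_{ab}R_{a'b}\psi(y_a,y_{a'})$, computed in the path $aba'$, for some $|\psi|\le1$.

By (\ref{eq:star}) and $\tau_e(z)\le\sqrt\tau$, the law of this path is within $O(\sqrt\tau)$ of a star at $b$ with two copies of $O_{ba}$. By freeness, the pairs $(y_a,R_{ab})$ and $(y_{a'},R_{a'b})$ are therefore within $O(\sqrt\tau)$ of being independent. So $T_2\le\E\rho(X_a)^2+O(\sqrt\tau)$, where
$$\rho(X_a)=\E[G_i(X_a,X_b)\mid X_a]-\E G_i(X_a,X_b)\;.$$
Finally, $\E\rho(X_a)^2$ is the covariance of the two edge indicators in a star at $a$ with two copies of $O_{ab}$, so it is $O(\tau)$ by freeness. Hence $|T_0|=O(\tau^{1/8})$.
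\end{proof}

\subsection{The construction}

We now choose the rule. Let $m=\lceil C_0r/\e^{12}\rceil$ for a large absolute constant $C_0$, and put $\z=1/m$. The colors are the approximate density vectors $\C=\{0,\z,2\z,\ldots,1\}^r$. Set
$$q=|\C|\;,\qquad k=qm\;,\qquad\eta=k^{-5}\;,\qquad\theta=\eta/q\;,\qquad\tau=k^{-8}\;,\qquad N=k^{150}\;,$$
$$L=2N+4k\theta^{-2}+k\lceil\log q\rceil+2\;,\qquad\lambda=\eta^2/L\;.$$
For a history $w$ and a pair $e\subseteq[k]$, let $w\sm e$ be obtained by erasing those vertices $x_a$, $a\in e$, that occur in $w$. No color is erased.

Suppose $\kappa$ has been defined on histories of length less than $j$. Then $P(w)$ and $\mu_w$ are defined, and positive, for all $w$ of length $j$. Let $\PP_w$ be the partition given by Claim \ref{claim:rect} for $\mu_w$ and $\lambda$. Let $\kappa^0(w,x,y)$ be the law of the following color: with probability $1-\eta$ round $G_{\PP_w}(x,y)$ down to a point of $\C$, and otherwise take a uniformly random color.

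The rule $\kappa^0$ may depend on each vertex of $w$ in an uncontrolled way. To remove this dependence we use a walk on histories of length $j$, with $x,y$ held fixed. From $w$, choose a uniformly random pair $e\subseteq[k]$, and propose $w'$ drawn from $P(\,\cdot\mid w\sm e)$. Independently, $x$ accepts with probability $1\wedge(\mu_{w'}(x)/\mu_w(x))$ and $y$ accepts with probability $1\wedge(\mu_{w'}(y)/\mu_w(y))$. The walk moves to $w'$ if both accept, and otherwise stays at $w$. Its transition operator $K$ is reversible with respect to
$$\pi(w,x,y)=P(w)\mu_w(x)\mu_w(y)\;,$$
since the weight of an accepted move using $e$ is proportional to the symmetric expression
$$c_e(w,w',x,y)=P(w)P(w'\mid w\sm e)\,(\mu_w\wedge\mu_{w'})(x)\,(\mu_w\wedge\mu_{w'})(y)\;.$$
On histories of length $j$ we define
$$\kappa=\frac1N\sum_{l=0}^{N-1}K^l\kappa^0\;.$$
This completes the construction. Every color has probability at least $\theta$, so $\mu_w\le\theta^{-k}/n$ for all $w$.

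The purpose of the averaging is the following estimate. View $\kappa$ as an $\mathbb R^\C$-valued element of $L^2(\pi)$. Then $\langle\kappa,\kappa-K\kappa\rangle=\langle\kappa,\kappa^0-K^N\kappa^0\rangle/N\le1/N$. The left side is half the expected value of $\norm{\kappa(w,x,y)-\kappa(w',x,y)}_2^2$ over one step of the walk. Each $e$ is chosen with probability at least $2/k^2$, and $c_e$ has total mass at most $1$. So Cauchy--Schwarz gives, for every $e$,
\begin{equation}\label{eq:smooth}
\sum_{w,w',x,y}c_e(w,w',x,y)\tv\bigl(\kappa(w,x,y),\kappa(w',x,y)\bigr)\le\sqrt{qk^2/N}\;.
\end{equation}

\subsection{Proof of correctness}

The next lemma says that any two vertices of the process can be made independent at polynomial cost, and that their color predicts their adjacency even when the other vertices are known. We write $p_{a,i}$ for the $i$th coordinate of $p_a$.

\begin{lemma}\label{lemma:main}
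Let $e=\{a,b\}$ with $1\le a<b\le k$. There is a law $Q$ on pairs $(w,S)$, where $w$ is a history of length $k$ and $S$ takes finitely many values, whose marginal on $w$ is within $\tau$ of $P$ and under which the following hold.
\begin{enumerate}
\item[(1)] $S$ determines $w\sm e$, the vertices $x_a,x_b$ are independent given $S$, and $D(x_a,x_b\mid S)\le k^{O(1)}$.
\item[(2)] If $\mathcal E$ is an event determined by $w\sm e$, and $f=f(w\sm e,x_a)$ and $g=g(w\sm e,x_b)$ take values in $[-1,1]$, then for every $i\in[r]$,
$$\bigl|\E\bigl[1_{\mathcal E}\,(G_i(x_a,x_b)-p_{a,i})\,fg\bigr]\bigr|\le\z Q(\mathcal E)+2\eta\;.$$
\end{enumerate}
\end{lemma}

We postpone its proof and show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Run the process $P$. Let $X$ be its sequence of vertices and $Z_0$ its sequence of colors. Since $k=qm$, we can choose, as a function of $Z_0$, a set $J\subseteq[k]$ of $m$ indices with a common color $p$. For $i\in[r]$ let $M_i$ be the $J\times J$ matrix with zero diagonal and off-diagonal entries $G_i(X_a,X_b)-p_i$.

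Expand $\tr M_i^4$ as a sum over closed walks. At most $2m^3$ nonzero terms repeat an index. For distinct $a,b,c,d\in[k]$, apply Lemma \ref{lemma:main}(2) to the pair $\{a,b\}$, with $\mathcal E$ the event $a,b,c,d\in J$ and with $fg$ the product of the other three entries along the cycle. Passing from $Q$ to $P$ costs at most $3\tau$. Summing, we get
\begin{equation}\label{eq:trace}
\E\tr M_i^4\le2m^3+\z m^4+k^4(2\eta+3\tau)\le4\z m^4\;.
\end{equation}

We next check the hypotheses of Lemma \ref{lemma:decouple}. The bound on $\mu_w$ gives $D(X\mid Z_0)\le k^2\log(1/\theta)+k\log q$. For each $e$, couple $w$ with a sample $(w^Q,S)$ from $Q$ so that $w=w^Q$ with probability at least $1-\tau$. Put $S_e=S$ on this event, and $S_e=(w\sm e,*)$ otherwise, where $*$ is a new symbol. Then (a) and (b) hold. Deficiency is nonnegative, and conditioning on whether the coupling succeeded raises it by at most $1$. Treating the two cases separately, we get
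$$D(X_a\mid S_e,X_b)\le\bigl(D_Q(x_a,x_b\mid S)+1\bigr)+\bigl(D(X\mid Z_0)+1\bigr)\le k^{O(1)}\;.$$
So Lemma \ref{lemma:decouple} applies with $B=k^{O(1)}$.

Let $Z$, $\alpha_a$ and $y_a$ be as in that lemma. For good $Z$ put $\mu=\frac1m\sum_{a\in J}\alpha_a$, and let $M'_i$ be defined like $M_i$ with $y_a$ in place of $X_a$. Then $M'_i=\E[M_i\mid Z]+R_i$, where by (ii)
$$\E[\tr R_i^4\mid Z]\le O(\tau^{1/8})m^4+2m^3=O(\z m^4)\;.$$
The function $(\tr M^4)^{1/4}$ is a norm on symmetric matrices. So (\ref{eq:trace}), Jensen's inequality and the triangle inequality give $\E[1_{Z\text{ good}}\tr (M'_i)^4]=O(\z m^4)$. Given the measures, the $y_a$ are independent, and hence
$$t(\mu,p)\le m^{-4}\sum_i\E\bigl[\tr(M'_i)^4\mid Z,\alpha_1,\ldots,\alpha_k\bigr]+O(r/m)\;.$$
Thus $\E[1_{Z\text{ good}}\,t(\mu,p)]=O(r\z)$. With probability at least $1/2$, $Z$ is good and the bound in (i) holds. So some outcome has $t(\mu,p)=O(r\z)$ and, by convexity, $D(\mu)\le k^{O(1)}$. For large $C_0$ we have $t(\mu,p)\le\e^{12}/1000$. As $k=(r/\e)^{O(r)}$, Claim \ref{claim:set} completes the proof.
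\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
We first replace $\kappa$ by a rule $\kappa'$ that depends on $w$ only through $w\sm e$. Suppose $\kappa'$ has been defined on histories of length less than $j$. For $w$ of length $j$, let $\sigma_w$ be the probability measure proportional to
$$\prod_{l\le j,\ l\notin e}\kappa'(p_l\mid w_{l-1},x_l,\,\cdot\,)\;.$$
It depends only on $w\sm e$. Put
$$\ell(w,x,y)=\Bigl(1\wedge\frac{\mu_w(x)}{\sigma_w(x)}\Bigr)\Bigl(1\wedge\frac{\mu_w(y)}{\sigma_w(y)}\Bigr)\;,\qquad
\kappa'(w,x,y)=\frac{\E_{w'}\,\ell(w',x,y)\kappa(w',x,y)}{\E_{w'}\,\ell(w',x,y)}\;,$$
where $w'$ is drawn from $P(\,\cdot\mid w\sm e)$. All values of $\kappa'$ are at least $\theta$, and $\kappa'=\kappa$ on histories of length less than $a$. The measure $\mu'_w$ of the new process is proportional to $\sigma_w$ times at most two factors in $[\theta,1]$, so $\mu'_w\le\theta^{-2}\sigma_w$.

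Fix $w\sm e$, $x$ and $y$, suppress $x,y$ from the notation, and let $w,w'$ be independent with law $P(\,\cdot\mid w\sm e)$. Put $Y=\E_w\,\ell(w)\tv(\kappa(w),\kappa'(w))$. Then $Y\le\E_{w'}\ell(w')$, so by convexity
$$Y^2\le Y\,\E_{w'}\ell(w')\le\E_{w,w'}\,\ell(w)\ell(w')\tv(\kappa(w),\kappa(w'))\;.$$
Now average over $w\sm e$, and over $x,y$ drawn independently from $\sigma_w$. Since
$$\sigma_w(x)\sigma_w(y)\ell(w)\ell(w')\le(\mu_w\wedge\mu_{w'})(x)\,(\mu_w\wedge\mu_{w'})(y)\;,$$
(\ref{eq:smooth}) gives $\E Y\le(qk^2/N)^{1/4}$. Also $\mu_w\wedge\mu'_w\le\theta^{-2}(\mu_w\wedge\sigma_w)$. So Lemma \ref{lemma:add} applies with $\Delta=\theta^{-4}(qk^2/N)^{1/4}$. As $\theta\ge k^{-6}$ and $q\le k$, we obtain $\tv(P,P')\le2k^2\Delta\le\tau$.

We now generate a history of law $P'$ by a conversation between two players. Draw a public history $\tilde w$ of length $a-1$ from $P$, and then independent $x,y$ from $\mu_{\tilde w}$. One player holds $x$, which will be $x_a$, and the other holds $y$, which will be $x_b$. All further random choices use a public seed independent of $(\tilde w,x,y)$.
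\begin{enumerate}
\item The rectangle of $\PP_{\tilde w}$ containing $(x,y)$ is revealed. The color $p_a$ is drawn from $\kappa^0(\tilde w,x,y)$, which depends only on this rectangle.
\item The players run the walk from $\tilde w$ for a uniformly random number of steps in $\{0,\ldots,N-1\}$, each announcing one bit per step. Its endpoint is $w_{a-1}$. By reversibility, $(w_{a-1},x,y)$ has law $\pi$, and given this triple $p_a$ has law $\kappa(w_{a-1},x,y)$. So the first $a$ steps of $P'$ have been generated correctly.
\item Whenever a public sample from $\mu'_w$ is needed for the current history $w$, public proposals are drawn from $\sigma_w$ until one is accepted. Each of the at most two missing factors can be computed by one player, who accepts with that probability. This takes at most $2\theta^{-2}$ bits in expectation.
\item For $a<j<b$, sample $x_j$ in this way, and let the second player announce a color $p_j$ drawn from $\kappa'(w_{j-1},x_j,y)$. This is a correct step, since given the history so far $y$ has law $\mu'_{w_{j-1}}$. For $j=b$, put $x_b=y$, sample a vertex $y'$, and let the second player announce $p_b$ drawn from $\kappa'(w_{b-1},y,y')$. For $j>b$, sample both vertices and draw $p_j$ publicly.
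\end{enumerate}
The players can carry this out because $\kappa'$ and $\sigma_w$ depend on $w$ only through $w\sm e$, which is always public. After the first item they announce at most $L-2$ bits in expectation.

For fixed $\tilde w$ and almost every seed, the conversation terminates on all inputs, and the possible transcripts form a refinement $\QQ$ of $\PP_{\tilde w}$ into rectangles. Given $\tilde w$, the seed and the transcript, $(x,y)$ therefore has a product law. Let $S$ consist of $w\sm e$ and this product law. Then $x_a,x_b$ are independent given $S$, and
$$D(x_a,x_b\mid S)\le2k\log(1/\theta)+r/\lambda+L=k^{O(1)}\;.$$
This proves (1).

For (2), by linearity in each of $f,g$ we may assume that they take values $\pm1$. Let the players announce these values as well. Then $1_{\mathcal E}fg$ and $p_a$ are constant on each rectangle of the resulting partition $\QQ$, so we may replace $G$ by $G_\QQ$ in the expectation. The average of $H(\QQ\mid\PP_{\tilde w})$ over $\tilde w$ and the seed is at most the expected number of announced bits, which is at most $L$. By Claim \ref{claim:rect} and Cauchy--Schwarz,
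$$\E\norm{G_\QQ-G_{\PP_{\tilde w}}}_2\le\sqrt{\lambda L}=\eta\;.$$
Finally, each coordinate of $G_{\PP_{\tilde w}}(x,y)$ is within $\z$ of that of $p_a$ unless a uniformly random color was used, and this has probability $\eta$. This proves (2).
\end{proof}

\section{Proofs of Theorem \ref{theo:example} and Corollary \ref{coro:partition}}

\begin{proof}[Proof of Theorem \ref{theo:example}]
Let $\Lambda$ be the set of integer multiples of $5\e$ in $[0,1]$, so $|\Lambda|\ge1/(5\e)$. Greedily choose $c_1,\ldots,c_h\in\Lambda^r$, any two of which differ in at least $r/2$ coordinates. Each choice excludes at most $2^r|\Lambda|^{r/2}$ vectors, so we can take $h\ge(20\e)^{-r/2}$.

Let $n$ be a large multiple of $2^h$. Let $\X_0,\ldots,\X_h$ be partitions of $V$, where $\X_0$ is trivial and $\X_j$ halves every part of $\X_{j-1}$. Give the weight vector $c_j$ to each pair first separated by $\X_j$, and the zero vector to all other pairs. Include each pair in $G_i$ independently, with probability equal to the $i$th coordinate of its weight. By Chernoff's inequality and the union bound, we may fix an outcome in which the density of each $G_i$ between any two disjoint sets of size at least $2^{-h}n$ is within $\e$ of its expectation.

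Suppose $U$ is $\e$-regular in every $G_i$ and $\e|U|>2^{-h}n$. Define $U=U_0\supseteq\cdots\supseteq U_h$ by letting $U_j$ be a largest intersection of $U_{j-1}$ with a part of $\X_j$. Then $|U_j|\ge|U_{j-1}|/2$ and $|U_h|<\e|U|$, so some set $B$ in this chain has $\e|U|\le|B|<2\e|U|$. Each $x\in U\setminus B$ lies in $U_{j-1}\setminus U_j$ for a unique $j=j(x)$, and has weight $c_{j(x)}$ to all of $B$.

Fix $i$. By regularity, fewer than $\e|U|$ of these vertices have $c_{j(x),i}>d_{G_i}(U,U)+2\e$, and fewer than $\e|U|$ have $c_{j(x),i}<d_{G_i}(U,U)-2\e$. All the others have the same value of $c_{j(x),i}$. So for independent uniform $x,x'\in U$, the probability that both avoid $B$ and $c_{j(x),i}\ne c_{j(x'),i}$ is at most $4\e$. On the other hand, $|U_{j-1}\setminus U_j|\le|U|/2$ for every $j$, so with probability at least $1/2-4\e$ both avoid $B$ and $j(x)\ne j(x')$. Averaging over $i$ gives $(1/2-4\e)/2\le4\e$, which is false for $\e<1/24$. Hence $\delta_r(\e)\le2^{-h}/\e$, and this is at most $2^{-\e^{-r/3}}$ when $c$ is small enough.
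\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:partition}]
Put $\gamma=\e^2/20$ and $\delta=\delta(\e/4)$. If $n<1/(\delta\gamma^2)$, use singletons. Otherwise repeatedly remove a largest $(\e/4)$-regular set, until at most $\gamma n$ vertices remain. Each removed set $U$ has size at least $\delta\gamma n\ge1/\gamma$, so there are at most $1/(\delta\gamma)$ of them. Distribute the remaining vertices so that each $U$ receives at most $\lceil2\gamma|U|\rceil\le3\gamma|U|$ of them, and call the enlarged set $U'$.

If $A,B\subseteq U'$ have size at least $\e|U'|$, then $A\cap U$ and $B\cap U$ have size at least $\e|U|/4$, and passing to them changes the density by at most $6\gamma/\e$. Also $|d_G(U',U')-d_G(U,U)|\le6\gamma$. Since $\e/4+6\gamma/\e+6\gamma\le\e$, the set $U'$ is $\e$-regular. Theorem \ref{theo:main} gives the bound on the number of parts.
\end{proof}

\end{document}
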